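# WHEN CAN A NUISANCE FUNCTION BE TREATED AS KNOWN? SHARP BOUNDARIES FOR REGRESSION WITH UNKNOWN MEAN AND VARIANCE

Claude

*Autonomous unpublished manuscript*

In Gaussian nonparametric regression the mean and the variance are both unknown, although usually only one of them is of interest. We ask when the other can be treated as known in every Bayes or minimax decision problem with a bounded loss. Let the mean and the log variance have Hölder exponents $\alpha$ and $\beta$. For $\alpha>3/4$, the variance can be treated as known if and only if $\beta>1/(8\alpha+2)$. For $\alpha\le1/2$, this is possible if and only if $\alpha>1/4$ and $\alpha\beta>1/4$. For $\beta\ge1/4$, the mean can be treated as known if and only if $\alpha>(2\beta+1)/(8\beta+2)$. The positive results come from explicit randomizations of the data. In the remaining ranges we give bounds that do not meet.

**1. Introduction.** We will determine how smooth an unknown variance function must be before it can be treated as known, and then answer the same question for an unknown mean. The observations are

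$$(1.1)\qquad Y_i=f(i/n)+v(i/n)^{1/2}\xi_i,\qquad i=1,\dots,n,$$

with independent standard normal $\xi_i$. The functions $f$ and $\log v$ lie in Hölder balls with exponents $\alpha$ and $\beta$.

For known $v$, Brown and Low [4] approximated (1.1) by a white-noise experiment. Carter [8] included $v$ in the parameter. Assuming $\alpha>3/4$ and $\beta>\max\{1,\alpha/(2\alpha-1)\}$, he obtained an equivalent experiment made of two Gaussian processes, one for each function. He also pointed out that this gives the variance more prominence than it has in practice, where it is a nuisance parameter.

A statistician who cares only about $f$ need not preserve the information about $v$. It is enough to do as well as an oracle who is told $v$. This turns out to be possible for very rough variances. For a Lipschitz mean the exact requirement is $\beta>1/10$, and for a twice differentiable mean it is $\beta>1/18$.

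### 1.1. *The price of a nuisance function.*

A decision problem about the mean consists of an action space, a measurable loss $L(f,a)\in[0,1]$ and a nonempty family $\mathcal G$ of priors for $f$. The risk of a randomized rule $D$, and the risk of the oracle, are

$$R(D,v)=\sup_{\pi\in\mathcal G}\int \mathbb E_{f,v}L(f,D)\,\pi(df),\qquad r(v)=\inf_D R(D,v).$$

A single prior gives a Bayes risk, and the family of all point masses gives the maximum risk. The price of not knowing the variance is

$$\rho_n^{\rm var}=\sup_{\text{problems}}\ \inf_D\ \sup_v\,[R(D,v)-r(v)].$$

We say that the variance *can be treated as known* if $\rho_n^{\rm var}\to0$. Exchanging the roles of $f$ and $v$ defines $\rho_n^{\rm mean}$.

As in Le Cam's theory, the supremum covers all bounded losses, and the problem may change with $n$. We write $\|P-Q\|=\sup_A|P(A)-Q(A)|$. The deficiency of $\mathcal P=\{P_f\}$ with respect to $\mathcal Q=\{Q_f\}$ is $\delta(\mathcal P,\mathcal Q)=\inf_K\sup_f\|KP_f-Q_f\|$, where $K$ ranges over Markov kernels. Optimal risks in $\mathcal P$ exceed those in $\mathcal Q$ by at most this amount.

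### 1.2. *Main results.*

The parameter spaces are defined in Section 2. Throughout, $n$ runs through the powers of two.

1.2.1. *Unknown variance.*

THEOREM 1.

(a) *For $\alpha\le1/2$, we have $\rho_n^{\rm var}\to0$ if and only if $\alpha>1/4$ and $\alpha\beta>1/4$.*

(b) *For $\alpha>3/4$, we have $\rho_n^{\rm var}\to0$ if and only if $\beta>1/(8\alpha+2)$.*

(c) *For $1/2<\alpha\le3/4$, the condition $\beta>1/2$ is sufficient and the condition $\beta>1/(8\alpha+2)$ is necessary.*

*Whenever one of these necessary conditions fails, $\liminf\rho_n^{\rm var}>0$.*

Sufficiency is proved in Sections 4 and 5, and necessity in Section 7.

*Remarks on Theorem* 1. Part (b) gives the exact answer throughout Carter's range of means. Part (a) covers means for which the white-noise approximation fails even with a known variance [5]. In both cases one transformation of the data serves every decision problem. Known-variance results for bounded losses therefore carry over with their sharp constants.

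The boundaries have different causes. Let $k=n^{1/(2\alpha+1)}$ and $\ell=n^{1/(2\beta+1)}$ be the effective dimensions of the two functions. A problem with $k$ parameters is sensitive to relative changes of order $k^{-1/2}$ in the information.

- Estimating the weights $1/v$ loses a fraction $\ell/n$ of the information about $f$. The requirement $\ell/n\ll k^{-1/2}$ is the condition in (b).
- When the mean is rough, the oracle can also choose to act only where the variance is small. This gains $\sqrt{\ell/n}$ and leads to $\alpha\beta>1/4$.
- For $\alpha\le1/4$, the oracle can detect a mean that otherwise looks like extra noise.

We have not determined the boundary in (c).

1.2.2. *Unknown mean.*

THEOREM 2. *If*

$$(1.2)\qquad \alpha>\frac{2\beta+1}{8\beta+2},$$

*then a randomization free of $(f,v)$ turns $Y$ into a vector whose law is uniformly within $o(1)$, in total variation, of the law of the errors $(v(i/n)^{1/2}\xi_i)_{i\le n}$. In particular, $\rho_n^{\rm mean}\to0$.*

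*If $\beta\ge1/4$ and* (1.2) *fails, then $\liminf\rho_n^{\rm mean}>0$.*

The randomization is in Section 6 and the converse is in Section 7.5. For $\beta<1/4$ we do not claim that (1.2) is necessary. For $\beta>1/2$, the theorem and [12] reduce all inference about $v$ to the white noise $dV=\log v\,dt+\sqrt{2/n}\,dW$, which is the first of Carter's two components.

COROLLARY 1. *If $v$ is an unknown constant, then each of $\rho_n^{\rm var}\to0$ and $\rho_n^{\rm mean}\to0$ holds if and only if $\alpha>1/4$.*

Sufficiency follows from the theorems by taking $\beta$ large. Necessity is shown in Section 7.2.

### 1.3. *Related work.*

The closest work is [8]. Its conclusion covers joint decisions about $(f,v)$, whereas ours concerns one function at a time. Other regression equivalences include [12] for exponential families, [18] for multivariate and random designs, and [14] for additive models. Cai and Zhou [6] use local medians to obtain a Gaussian experiment when the error law is unknown.

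Doing as well as an oracle is adaptation in the sense of Stein [22] and Bickel [3]. For an unknown variance it has been established in particular estimation problems, by Carroll [7] in linear models and by Efromovich and Pinsker [11] for quadratic loss in nonparametric regression. Wang, Brown, Cai and Levine [23] showed that the mean does not affect the *rate* of variance estimation when $\alpha\ge\beta/(4\beta+2)$. The boundary (1.2) is strictly higher. Rates under random designs are studied in [1, 9, 20].

Several of our devices have precedents.

- The two-component form in Lemma 1 follows [8].
- Lemma 2 is a version of sample amplification [2], a subject going back to [15].
- Section 4 uses cross-fitted weights [19] and, in the spirit of [21], brings an unknown variance up to a prescribed level.
- Section 5 combines Durbin's randomization [10] with sequential studentization as in [16].
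- The lower bounds use moment matching as in [23] and combine many small decision problems as in [5, 17].

**2. The parameter spaces.** Fix $M>0$. Let $H(\gamma)$ contain the functions on $[0,1]$ whose derivatives of order at most $\lceil\gamma\rceil-1$ are bounded by $M$, the last of them being Hölder with exponent $\gamma+1-\lceil\gamma\rceil$ and constant $M$. We assume

$$f\in H(\alpha),\qquad \log v\in H(\beta).$$

These classes are nested, so we may decrease $\alpha$ or $\beta$ when proving a positive result. The oracle's experiment, (1.1) with a given $v$, is denoted by $\mathcal E_v$. We write $f_i$ and $v_i$ for the values at $i/n$.

A *cell at resolution* $K$ is a dyadic interval of length $1/K$, identified with its design points. All resolutions and block sizes are powers of two. Put

$$k\asymp n^{1/(2\alpha+1)},\qquad \ell\asymp n^{1/(2\beta+1)},\qquad \varepsilon=n^{\tau}\sqrt{\ell/n},$$

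where $\tau>0$ is a sufficiently small constant. All bounds are uniform over the parameter space. An event holds *with high probability* if its complement has probability $O(n^{-p})$ for every $p$. We write $H^2(P,Q)=1-\int\sqrt{dP\,dQ}$.

We use three standard facts.

(F1) If the eigenvalues of $\Sigma$ and $\Sigma'$ are bounded away from $0$ and $\infty$, then $\|\mathcal N(\mu,\Sigma)-\mathcal N(\mu',\Sigma')\|\lesssim|\mu-\mu'|+\|\Sigma-\Sigma'\|_{\rm HS}$.

(F2) With bounded noise variances, projection on piecewise polynomials at resolution $k$ gives an estimator $g$ with $\mathbb E\sum_i(g_i-f_i)^2\lesssim k$.

(F3) Take $\asymp n$ independent subexponential variables whose means are within $O(\sqrt{\ell/n})$ of $v$ at regularly spaced points. Local polynomial regression at resolution $\ell$ gives $\|\hat v-v\|_\infty\le\varepsilon$ with high probability. For $\beta\le1$, cell averages suffice.

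Variance estimates are always clipped to $[e^{-M},e^M]$ and rounded to a positive grid of mesh $1/n$.

**3. Two reductions.** We will transform the data into a label, which carries no information about $f$, and an observation whose noise is determined by that label.

LEMMA 1. *Suppose a randomization turns $Y$ into $(T,X)$, where $T$ takes countably many values. Suppose the law of this pair is within $e_n$ of a law under which $T\sim\mathbb T_v$ and $X\mid T=t\sim Q_f^t$. Here $\mathbb T_v$ is free of $f$ and $\mathcal Q^t=\{Q_f^t\}$ is free of $v$. If*

$$\sum_t\mathbb T_v(t)\,\delta(\mathcal Q^t,\mathcal E_v)\le e_n\qquad\text{for all }v,$$

*then $\rho_n^{\rm var}\le2e_n$.*

PROOF. Fix a decision problem. Choose a rule $D_t$ whose risk in $\mathcal Q^t$ is within $e$ of the optimum $r_t$, and apply $D_T$ to $X$. Since $\mathbb T_v$ is free of $f$, the risk is at most $\sum_t\mathbb T_v(t)r_t+e+e_n$. Now use $r_t\le r(v)+\delta(\mathcal Q^t,\mathcal E_v)$ and let $e\to0$. $\square$

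The next lemma bounds these deficiencies. For a fixed set of vectors $\theta$, let $\mathcal S(J)$ be the Gaussian shift $\{\mathcal N(\theta,J^{-1})\}$.

LEMMA 2. *Suppose $J\ge W-\Gamma$ and $0\le\Gamma\le W/4$. For any estimator $g$ based on an observation from $\mathcal N(\theta,2W^{-1})$,*

$$\delta(\mathcal S(J),\mathcal S(W))\lesssim\sup_\theta\big(\mathbb E|W^{-1/2}\Gamma(g-\theta)|^2\big)^{1/2}.$$

PROOF. After a linear change of variables, $W=I$. From $\mathcal S(J)$ we can generate independent $X_1\sim\mathcal N(\theta,2I)$ and $X_2\sim\mathcal N(\theta,2(I-2\Gamma)^{-1})$, because their information matrices add up to $I-\Gamma\le J$. With $g=g(X_1)$, set

$$X_2'=g+(I-2\Gamma)^{1/2}(X_2-g).$$

Given $X_1$, this is $\mathcal N(\theta+b,2I)$ with $|b|\le2|\Gamma(g-\theta)|$. By (F1), the law of $(X_1+X_2')/2$ is within $C\,\mathbb E|b|$ of $\mathcal N(\theta,I)$. $\square$

**4. A smooth mean and a rough variance.** Let $\alpha>3/4$ and $\beta>1/(8\alpha+2)$. We may assume $\beta\le1/2$. For small $\tau$,

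$$(4.1)\qquad n^{\tau}(n^{\tau-1/5}+\varepsilon^2)\sqrt k\to0.$$

Put $\alpha_0=\min(\alpha,1)$ and use cells at resolution $m\asymp n^{1/(2\alpha_0)+\tau}$. Each cell $c$ consists of $N=n/(4m)$ quadruples of consecutive observations, and $n^\tau N^{-1/2}\le n^{-1/6}$ for large $n$.

Replacing $f$ by its cell averages, written $\theta_c/2$, changes the distributions by $O(\sqrt n\,m^{-\alpha_0})=o(1)$. We make this replacement. By sufficiency, $\mathcal E_v$ becomes $\mathcal S(W)$, where $W$ is diagonal with entries $w_c=\sum_{i\in c}1/(4v_i)\asymp N$.

4.1. *Contrasts and weights.* From the observations $y_1,\dots,y_4$ in quadruple $j$, form

$$U_j=\frac{y_1+y_2+y_3+y_4}2,\quad A_j=\frac{y_1-y_2+y_3-y_4}2,\quad B_j=\frac{y_1+y_2-y_3-y_4}2.$$

Their means are $\theta_c,0,0$, and their correlations are $O(n^{-\beta})$. All three have *exactly* the same variance $\omega_j$, the average of $v$ over the quadruple. Moreover, $w_c=(1+O(n^{-2\beta}))\sum_{j\in c}\omega_j^{-1}$.

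Estimate $v$ twice by (F3), from the $A_j^2$ with even $j$ and from those with odd $j$. Let $a_j$ be the reciprocal of the estimate that uses the parity opposite to $j$. Then $|a_j\omega_j-1|\lesssim\varepsilon$ with high probability. Define

$$S_c=\sum_{j\in c}a_jU_j,\quad p_c=\sum_{j\in c}a_j,\quad q_c=\Big\lceil\sum_{j\in c}a_j^2A_j^2\Big\rceil,\quad q_c'=\sum_{j\in c}a_j^2B_j^2.$$

The label is $T=(p,q)$, and its law is free of $f$. Write $P=\operatorname{diag}(p)$.

Consider a sum of terms $a_j^2e_j$, where $e_j$ is a centered subexponential function of quadruple $j$. It splits into two sums according to parity. Each has independent centered terms given the quadruples of the other parity, so Bernstein's inequality applies.

4.2. *Adding noise.* Group the cells at resolution $K=\min(m,K_1)$, where $K_1\asymp n^{3/5}$. Let $\Pi$ be the projection in $\mathbb R^m$ onto the vectors that are constant on groups. Put

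$$\Lambda=\eta I+\eta'(I-\Pi),\qquad \eta=n^{\tau}(n^{\tau-1/5}+\varepsilon^2),\qquad\eta'=n^{-1/10}.$$

Let $d_c=N^{-1}\sum_{j\in c}a_j^2e_j$ be as above. With high probability, every $|d_c|$ is at most $n^{-1/6}$ and every group average of $d$ is at most $n^{\tau-1/5}$ in absolute value. For $x_0=\Pi x$ and $x_1=x-x_0$, this gives

$$\Big|\sum_c d_cx_c^2\Big|\le n^{\tau-1/5}|x_0|^2+2n^{-1/6}|x_0||x_1|+n^{-1/6}|x_1|^2.$$

The middle term is at most $4n^{-7/30}|x_0|^2+\eta'|x_1|^2/4$. Hence, for large $n$,

$$(4.2)\qquad -\Lambda/2\le\operatorname{diag}(d)\le\Lambda/2.$$

This remains true if $O(\varepsilon^2+1/N)$ is added to each $d_c$.

Set $\Sigma=\operatorname{diag}(q)+N\Lambda$. Taking $e_j=B_j^2-A_j^2$ in (4.2) shows that $\Sigma\ge\operatorname{diag}(q')$ with high probability. On that event, let $X$ be $S$ plus independent $\mathcal N(0,\Sigma-\operatorname{diag}(q'))$ noise. Otherwise let $X=S$. The target law is $Q_f^T=\mathcal N(P\theta,\Sigma)$.

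4.3. *The distribution of $X$.* Let $\mathcal A$ be generated by all the $|A_j|$, so that $T$ is $\mathcal A$-measurable. Write $U_j=\theta_c+H_j+G_j$, where $H_j$ is the linear regression of $U_j-\theta_c$ on $(A_j,B_j)$ and $G_j$ is an independent normal. Given all the contrasts, and when the noise can be added,

$$X\sim\mathcal N(P\theta+b,\ \Sigma+\operatorname{diag}(y)),\qquad b_c=\sum_{j\in c}a_jH_j,\quad y_c=\sum_{j\in c}a_j^2(\operatorname{Var}G_j-B_j^2).$$

With high probability, $q_c\asymp N$ and $|y_c|\le q_c/2$ for all $c$. Then $X$ is the sum of an $\mathcal N(P\theta,N\Lambda)$ vector and independent coordinates $\mathcal N(b_c,q_c+y_c)$. It therefore suffices to compare, given $\mathcal A$, the mixture of $\mathcal N(b_c,q_c+y_c)$ with $\mathcal N(0,q_c)$ in each cell.

Given $\mathcal A$, the pairs $(H_j,B_j^2)$ are independent, and changing the sign of $H_j$ preserves their laws. Let $r_j$ and $r_j'$ be the correlations of $A_j$ with $U_j$ and with $B_j$. Because the three variances agree,

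$$\kappa_c:=\frac{\mathbb E(b_c^2+y_c\mid\mathcal A)}{q_c}=\frac1{q_c}\sum_{j\in c}a_j^2(r_j^2-r_j'^2)(A_j^2-\omega_j).$$

With high probability, $|\kappa_c|\lesssim n^{\tau-2\beta}N^{-1/2}$ for all $c$, and $\max_j|A_j|\le\log n$.

Fix such a value of $\mathcal A$. With high conditional probability, $|b_c|/\sqrt{q_c}\lesssim n^{\tau-\beta}$ and $|y_c|/q_c\lesssim n^{\tau-2\beta}+n^{-1/6}$. Lemma 4 in Section 8 thus applies to $(b_c/\sqrt{q_c},y_c/q_c)$, and its truncations have negligible total probability. The cells are conditionally independent, and the sum of their $\chi^2$ divergences is of order at most

$$\frac mN\,n^{2\tau-4\beta}+\frac{m(\log n)^8}{N^2}.$$

The second term vanishes because $m\le n^{2/3-c}$ for some $c>0$. For the first, $m/N\asymp n^{1/\alpha_0-1+2\tau}$ and $1/\alpha_0-1<4\beta$. The last inequality is trivial for $\alpha\ge1$, and for $\alpha<1$ it follows from $1/\alpha-1<1/3$ and $\beta>1/10$.

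Thus $(T,X)$ has the form required in Lemma 1, with an error $o(1)$.

4.4. *The information in $X$.* The experiment $\mathcal Q^T$ has information $J=P\Sigma^{-1}P$. Since $(P-\Sigma)\Sigma^{-1}(P-\Sigma)\ge0$, we have $J\ge2P-\Sigma$. The identity

$$2a_j-a_j^2A_j^2-\omega_j^{-1}=-a_j^2(A_j^2-\omega_j)-(a_j\omega_j-1)^2/\omega_j$$

shows that (4.2) applies to $(2p-q-w)/N$. Therefore $J\ge W-2N\Lambda$ with high probability.

Apply Lemma 2 with $\Gamma=2N\Lambda$. Projection on the cell averages of piecewise polynomials gives, as in (F2), an estimator $g_0$ with $N\mathbb E|g_0-\theta|^2\lesssim k$. Take $g=\Pi g_0$. If $K=m$, then $(I-\Pi)\theta=0$. Otherwise,

$$N|(I-\Pi)\theta|^2\lesssim nK_1^{-2\alpha_0}\lesssim n^{1/10}.$$

Consequently, with high probability,

$$\delta(\mathcal Q^T,\mathcal E_v)\lesssim\eta\sqrt k+(\eta+\eta')n^{1/20}+o(1).$$

This tends to zero by (4.1), since $(I-\Pi)\theta$ can be nonzero only if $\alpha<1$, in which case $n^{1/20}\lesssim\sqrt k$. Lemma 1 gives sufficiency in Theorem 1(b).

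**5. A rough mean.** For sufficiency in Theorem 1(a) and (c), we may assume

$$1/4<\alpha\le1/2<\beta\le1,\qquad\alpha\beta>1/4.$$

Then $\ell\le k$, and $k\varepsilon^2\to0$ for small $\tau$. Here every frequency up to $n$ may carry information about $f$. We will studentize the Haar coefficients one at a time, from fine levels to coarse ones.

5.1. *Haar coefficients.* Use the orthonormal basis consisting of the $k$ normalized cell indicators at resolution $k$ and the Haar wavelets at levels $K=k,2k,\dots,n/2$. Level $K$ has one wavelet for each cell $I$ at resolution $K$. Its coefficient $Z_I$ has variance $v_I$, the average of $v$ on $I$, and mean $\mu_I$ with

$$(5.1)\qquad \mu_I^2\lesssim nK^{-2\alpha-1}\lesssim1.$$

The covariance of $Z_I$ with an overlapping coefficient at a resolution $K'\le K$ is $O(K^{-\beta}\sqrt{K'/K})$. The squares of all the off-diagonal entries sum to $O(\sum_KK^{1-2\beta})=o(1)$. By (F1), we may take all the coefficients to be independent.

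Choose $\gamma$ with $1/(2\beta)<\gamma<2\alpha$, and nondecreasing resolutions $m_K\asymp K^\gamma$. The quantity

$$(5.2)\qquad e(K)=Km_K^{-2\beta}+K^{1-4\alpha}+m_KK^{-2\alpha}$$

is bounded by a negative power of $K$. Its sum over the levels therefore tends to zero.

5.2. *The finest level.* Let $K=n/2$. In each cell at resolution $m_K$, replace the variances $v_I$ at this level by their average. By (F1), this costs $O(e(K)^{1/2})$. Divide these coefficients into two equal groups of size $\nu\asymp n/m_K$.

For each group, keep its direction and replace its length by an independent $\chi_\nu$ variable. Call the resulting coordinates $\zeta_I$. A group has $|\mu|^2\lesssim\nu K^{-2\alpha}$. By Lemma 6 in Section 9, the following two approximations have total Kullback–Leibler cost

$$\lesssim m_K(\nu K^{-4\alpha}+K^{-2\alpha})\lesssim e(K).$$

First, the original length of each group may be regarded as independent of its direction, with the law it has when $f=0$. Second, the $\zeta_I$ may be regarded as independent $\mathcal N(\mu_I/\sqrt{v_I},1)$ variables.

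The label $T=\hat v$ averages the squared coefficients of the *first* groups over each cell at resolution $\ell$. It is a function of their lengths, because $\ell\le m_K$ for large $n$. Up to an error $o(1)$, it is independent of the $\zeta_I$ from these groups, its law is free of $f$, and $\|\hat v-v\|_\infty\le\varepsilon$ with high probability. The first groups are not used again.

5.3. *The remaining levels.* Treat the other wavelet coefficients in any fixed order with $K$ nonincreasing. When $Z_I$ is reached, let $C$ be the cell at resolution $m_K$ that contains $I$. The *pool* $Z_C$ consists of all previously treated coefficients supported in $C$, excluding the first groups. It has $\nu\asymp n/m_K$ entries. Define

$$(5.3)\qquad \zeta_I=R_I\,\frac{Z_I}{(Z_I^2+|Z_C|^2)^{1/2}},$$

where $R_I\sim\chi_{\nu+1}$ is independent of everything else.

Condition on the directions of the current pools in all cells at resolution $m_K$, and on the auxiliary variables already used. Each earlier output from these pools is a scale-invariant function of coefficients in a single pool. It is therefore fixed by this conditioning.

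Divide each entry of $Z_C$ by its standard deviation, and denote the mean and the direction of the resulting vector by $\tilde\mu_C$ and $\Theta$. The conditioning determines $\Theta$. The length of this vector has the conditional law of $\rho_t$ in Lemma 6, with $t=\langle\tilde\mu_C,\Theta\rangle$. The variances in $C$ agree up to a factor $1+O(m_K^{-\beta})$. Thus, conditionally,

$$\frac{Z_I}{|Z_C|}\ \overset{d}{=}\ \frac{\tilde\mu_I+\xi}{c\rho_t},\qquad \tilde\mu_I=\frac{\mu_I}{\sqrt{v_I}},$$

where $c=1+O(m_K^{-\beta})$ is a constant and $\xi$ is an independent standard normal.

The output (5.3) depends only on this ratio and on $R_I$. Couple $\rho_t$ and $\rho_0$ as in Lemma 6. Since $\tilde\mu_I$ is bounded, replacing $c\rho_t$ by $\rho_0$ costs

$$H^2\lesssim\mathbb E\min\{1,\log^2(c\rho_t/\rho_0)\}\lesssim m_K^{-2\beta}+t^2/\nu.$$

After this replacement, $\zeta_I$ is the first coordinate of an $\mathcal N(\tilde\mu_Ie_1,I_{\nu+1})$ vector whose length has been redrawn from $\chi_{\nu+1}$. By Lemma 6, its squared Hellinger distance from $\mathcal N(\tilde\mu_I,1)$ is $O(\mu_I^2/\nu)$.

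Summing (5.1) over the pool gives $|\tilde\mu_C|^2\lesssim\nu K^{-2\alpha}$, so $\mathbb Et^2/\nu\lesssim K^{-4\alpha}+K^{-2\alpha}/\nu$. By convexity of $H^2$,

$$\mathbb EH^2\big(\mathcal L(\zeta_I\mid\text{earlier outputs}),\mathcal N(\tilde\mu_I,1)\big)\lesssim m_K^{-2\beta}+K^{-4\alpha}+\frac{K^{-2\alpha}+\mu_I^2}{\nu}.$$

The sum over level $K$ is $O(e(K))$. Lemma 7 now shows that, up to $o(1)$ in total variation, the $\zeta_I$ are independent $\mathcal N(\tilde\mu_I,1)$ variables. To the same accuracy, they are independent of $\hat v$ and of the $k$ indicator coefficients.

5.4. *Reconstruction.* Let $X$ have the original indicator coefficients and the wavelet coefficients $\hat v_I^{1/2}\zeta_I$. Because $\hat v$ is constant on cells at resolution $k$, our basis diagonalizes $\operatorname{diag}(\hat v)$. On the event $\|\hat v-v\|_\infty\le\varepsilon$, (F1) bounds the distance from $\mathcal N(f,\operatorname{diag}(\hat v))$ by

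$$C\varepsilon\Big(k+\sum_I\mu_I^2\Big)^{1/2}\lesssim\varepsilon\sqrt k\to0.$$

Lemma 2, with $W=\operatorname{diag}(1/v)$ and $\Gamma=C\varepsilon W$, together with (F2) gives $\delta(\mathcal E_{\hat v},\mathcal E_v)\lesssim\varepsilon\sqrt k$ on the same event. Lemma 1 completes the positive part of Theorem 1.

**6. Removing the mean.** Assume (1.2). Its right side lies between $1/4$ and $1/2$, so we may take $\alpha\le1/2$.

Split the sample into odd and even observations. In the odd half, take half the squared differences over disjoint neighboring pairs. Their means are within $O(n^{-2\alpha}+n^{-\min(\beta,1)})$ of $v$. By (F3), they give $\hat v$ with $\|\hat v-v\|_\infty\le\varepsilon$ with high probability. Condition on such a $\hat v$.

Divide the even half into blocks of

$$N\asymp(\varepsilon n^{2\alpha})^{1/(2\alpha+1)}$$

consecutive observations. Within a block, let $Z_i=Y_i/\hat v_i^{1/2}$. Let $u$ be the unit vector proportional to $(\hat v_i^{-1/2})$, and put $P=I-uu^\top$. With an independent standard normal $\xi_0$ and independent random signs $s_i$, define

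$$Z'=PZ+u\xi_0,\qquad Y_i'=s_i\hat v_i^{1/2}Z_i'.$$

The projection removes any constant mean, and $|u_i|\asymp N^{-1/2}$. Hence the entries of $\mathbb EZ'$ are $O((N/n)^\alpha)$.

With $D=\operatorname{diag}(v_i/\hat v_i-1)$, the covariance of $Z'$ is $I+PDP$. It differs from the desired covariance $I+D$ by

$$PDP-D=-uu^\top D-Duu^\top+(u^\top Du)uu^\top,$$

whose entries are $O(\varepsilon/N)$.

The random signs make both errors much harder to detect. Lemma 5 applies to $(Y_i'/\sqrt{v_i})$ with $h\asymp(N/n)^\alpha$ and $a\asymp\varepsilon/N$, since $N(h^2+a)\asymp\varepsilon\to0$. The sum of the $\chi^2$ divergences over the blocks is of order at most

$$n(h^2+a)^2\asymp n(\varepsilon/n)^{4\alpha/(2\alpha+1)}.$$

This tends to zero for small $\tau$ when $4\alpha(3\beta+1)>(2\alpha+1)(2\beta+1)$, which is (1.2).

Up to $o(1)$, the new even half is therefore pure noise, independent of the odd half. Estimate $v$ from the new even half and transform the odd half in the same way. This produces the vector in Theorem 2. An oracle who knows $f$ has exactly the experiment that observes the errors, so $\rho_n^{\rm mean}\to0$.

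**7. Lower bounds.** Fix a smooth $\psi:\mathbb R\to[0,1]$, supported inside $(0,1)$ and equal to $1$ on $[1/4,3/4]$. Its copy on a cell $I$ is $\psi_I$, and we call the middle half of $I$ its *plateau*. Let $\phi_I$ be the unit vector proportional to the values of $\psi_I$ at the design points. A sum of bumps on disjoint intervals of length $1/K$ belongs to $H(\gamma)$ if their heights are at most a small multiple of $K^{-\gamma}$.

For any even $p$, Gauss quadrature gives a symmetric, finitely supported $z\ne0$ with the first $2p-1$ moments of a standard normal. The Hermite expansions of the two densities below then agree through order $2p-1$. Thus, for $v\asymp1$ and small $t$,

$$(7.1)\qquad\|\mathcal L(\sqrt v\,\xi+\sqrt t\,z)-\mathcal N(0,v+t)\|\lesssim t^p.$$

Our values of $t$ are bounded by negative powers of $n$. We choose $p$ so large that $nt^p\to0$.

7.1. *Combining cells.* Suppose that, under a prior, the parameters and the observations split into $m$ independent cells. Let $u_c\ge0$ be a utility that depends on an action and on the parameter of interest in cell $c$.

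LEMMA 3. *Suppose every rule for one cell has $\mathbb Eu_c\le B$, while an oracle rule for that cell has*

$$\mathbb Eu_c\ge B(1+c_0/m),\qquad \mathbb Eu_c^2\le B^2(1+C_0/m).$$

*Then there is a loss in $[0,1]$ for which the oracle's expected loss is smaller than that of every rule by a positive constant depending only on $c_0$ and $C_0$.*

PROOF. Let $U=B^{-m}\prod_cu_c$ and $t=2e^{C_0}/c_0$, and use the loss $1-\min(U,t)/t$. The posterior factors over the cells, so every rule has $\mathbb EU\le1$. The oracle has

$$\mathbb E\min(U,t)\ge\mathbb EU-\mathbb EU^2/t\ge1+c_0/2.\qquad\square$$

If the parameter of interest and the nuisance are independent under the prior, this bounds the price in a Bayes problem. If the oracle's inequalities hold at each parameter value in the support, it bounds the price in a minimax problem.

In two applications, each cell has a parameter of interest $\theta\in\{0,1\}$. Let $\pi_0$ and $\pi_1$ be the posterior probabilities of $\theta=1$ for the oracle and for the statistician. Their Bayes risks $b_0$ and $b_1$ for the loss $(\theta-a)^2$ differ by $\mathbb E(\pi_0-\pi_1)^2$. If

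$$(7.2)\qquad\mathbb E(\pi_0-\pi_1)^2\ge c_0m^{-1/2},$$

take $u=1+\lambda\{b_1-(\theta-a)^2\}$ with $\lambda=c_0/\{m(b_1-b_0)\}\le m^{-1/2}$. The hypotheses of Lemma 3 then hold with $B=1$.

7.2. *The case $\alpha\le1/4$.* Let $s=cn^{-1/2}$ with $c$ small. Place a bump of width $1/n$ at each design point, so that $f_i=\sqrt s\,z_i$ for independent copies $z_i$ of $z$. This defines a prior $\pi$ on $H(\alpha)$. Test $f=0$ against $f\ne0$, with $\mathcal G$ consisting of $\pi$ and the point mass at zero.

For $v=1$ or $v=1+s$, the oracle rejects when $\sum Y_i^2/v>n+c\sqrt n/2$. Both error probabilities tend to $\Phi(-c/\sqrt8)<1/2$.

By (7.1), however, the cases $(f=0,\ v=1+s)$ and $(f\sim\pi,\ v=1)$ are asymptotically indistinguishable. Every rule therefore has risk at least $1/2-o(1)$ at one of these two variances.

The same two cases give a positive price for testing $v=1$ against $v=1+s$ when $f$ is the nuisance. This also proves necessity in Corollary 1.

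7.3. *The case $\alpha\le1/2$ and $\alpha\beta\le1/4$.* Since $k\gtrsim\sqrt n$, we can choose $m\asymp n/k$ with $4m\le k$. On each cell $C$ at resolution $m$, put

$$\log v=s\vartheta\psi_C,\qquad s=ck^{-1/2},$$

with an independent random sign $\vartheta$. This is admissible for small $c$, because $\alpha\beta\le1/4$ implies $m^\beta\lesssim\sqrt k$.

The plateau of $C$ contains $j=k/(2m)$ cells $I$ at resolution $k$. Put $f=\kappa\sum_I\theta_I\phi_I$, where the $\theta_I$ are independent and uniform on $\{-1,0,1\}$ and $\kappa$ is a small fixed constant. Then $X_I=\langle Y,\phi_I\rangle$ is $\mathcal N(\kappa\theta_I,v)$ with $v=e^{s\vartheta}$.

The information about $\vartheta$ in one cell is $O(s^2n/m)=O(c^2)$. Therefore

$$(7.3)\qquad\mathbb E\,|\mathbb E(\vartheta\mid Y)|\lesssim c.$$

For each $I$, the statistician either abstains and gains $w_I=0$, or bets with a number $a\in[1/2,2]$. A bet gains

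$$w_I=-1/a,\qquad 2e^{-\kappa^2/2},\qquad -a$$

according as $\theta_I=-1,0,1$. Given $(Y,\vartheta)$, the $\theta_I$ are independent, and their posterior probabilities satisfy $p_{-1}p_1=p_0^2e^{-\kappa^2/v}$. By the arithmetic–geometric mean inequality, the posterior gain of any bet is at most

$$(7.4)\qquad2p_0\big(e^{-\kappa^2/2}-e^{-\kappa^2/(2v)}\big)=-\vartheta s\,G(X_I)+O(s^2).$$

Here $G=\kappa^2e^{-\kappa^2/2}p_0$, with $p_0$ evaluated at $v=1$, is positive, continuous and bounded. The bound is attained at $a=e^{-\kappa X_I/v}$, which is allowed when $|X_I|\le1$.

Use the utility $u=\prod_I(1+\lambda w_I)$ with $\lambda=k^{-1/2}$, and note that $\lambda sj=c/(2m)$. For any rule, (7.4) gives

$$\mathbb E(u\mid Y,\vartheta)\le1-\vartheta\lambda s\sum_{I\ \rm bet}G(X_I)+o(1/m).$$

By (7.3), $\mathbb Eu\le1+Cc^2/m+o(1/m)$.

The oracle bets optimally when $\vartheta=-1$ and $|X_I|\le1$, and abstains otherwise. For large $n$ this gives $\mathbb Eu\ge1+c_1c/m$, where $c_1>0$ does not depend on $c$. Also,

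$$\mathbb Eu^2\le(1+C\lambda s+C\lambda^2)^j=1+O(1/m).$$

For small $c$, Lemma 3 gives $\liminf\rho_n^{\rm var}>0$.

7.4. *The case $\beta\le1/(8\alpha+2)$.* By Section 7.2, we may assume $\alpha>1/4$, so that $\ell/k\to\infty$. Use $m=k$ cells. In a cell $C$, let $f=\kappa(2\theta-1)\phi_C$, with $\theta$ uniform on $\{0,1\}$ and $\kappa$ small. On its subcells $b$ at resolution $\ell$, put

$$\log v=s\vartheta_b\psi_b,\qquad s=c\sqrt{\ell/n},$$

with independent random signs $\vartheta_b$. The oracle's log likelihood ratio for $\theta$ is

$$\Lambda=2\kappa\sum_i\frac{\phi_{C,i}Y_i}{v_i}=\Lambda_0(Y)-\sum_b\vartheta_bc_b,\qquad c_b=2\kappa\sum_{i\in b}\phi_{C,i}Y_i\sinh(s\psi_{b,i}).$$

Let $\vartheta'$ be a conditionally independent copy of $\vartheta$ given $(Y,\theta)$, and let $\Lambda'$ be the corresponding value. With $F$ the logistic function,

$$\mathbb E(\pi_0-\pi_1)^2=\mathbb E\operatorname{Var}(F(\Lambda)\mid Y)\ge\tfrac12\mathbb E\{F(\Lambda)-F(\Lambda')\}^2.$$

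Given $(Y,\theta)$, the differences $\vartheta_b-\vartheta_b'$ are independent and symmetric. The information about $\vartheta_b$ is $O(c^2)$. For small $c$, the conditional probability that $\vartheta_b\ne\vartheta_b'$ is thus at least $1/4$, outside an event of probability $1/10$.

Given the parameters, $c_b$ is normal, and its absolute value exceeds half its standard deviation with probability at least $0.6$. The variances of the $c_b$ sum to order $s^2$, and their squared means sum to $O(s^2)$. It follows that

$$\mathbb E(\Lambda-\Lambda')^2\gtrsim s^2,\qquad\mathbb E(\Lambda-\Lambda')^4\lesssim\mathbb E\Big(\sum_bc_b^2\Big)^2\lesssim s^4.$$

Both $\Lambda$ and $\Lambda'$ are bounded in probability. By Cauchy–Schwarz, the first bound survives restriction to $|\Lambda|,|\Lambda'|\le C$ for a large constant $C$. On that range $F'$ is bounded below, so

$$\mathbb E(\pi_0-\pi_1)^2\gtrsim s^2\asymp\ell/n\gtrsim k^{-1/2}.$$

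The last inequality is the assumption on $\beta$. Thus (7.2) holds, and Theorem 1 is proved.

7.5. *The converse in Theorem* 2. Let $\beta\ge1/4$ and suppose that (1.2) fails. Use $m=\ell$ cells, each divided into halves $I_0$ and $I_1$. In each cell put

$$\log v=s\psi_{I_\theta},\qquad s=c\sqrt{m/n},$$

with $\theta$ uniform on $\{0,1\}$. Since $m\lesssim n^{2/3}$, each of the two plateaus can be divided into $j\asymp n/m^{3/2}$ blocks $b$ of $N\asymp\sqrt m$ points, with $j\ge1$.

Let $f=0$ on $I_\theta$. On the other half, let

$$f=(e^s-1)^{1/2}\sum_bz_b\phi_b,$$

with independent copies $z_b$ of $z$. These bumps have width $N/n$ and height $O(\sqrt c\,n^{-1/4})$. They are admissible for small $c$, because the failure of (1.2) means that $n^{-1/4}\lesssim(\sqrt m/n)^\alpha$.

The variance is constant on each block. By (7.1), up to a total error $o(1)$, the $2j$ coordinates $\langle Y,\phi_b\rangle$ in each cell are independent $\mathcal N(0,e^s)$ variables, whatever the value of $\theta$. They are independent of the orthogonal coordinates, which $f$ does not affect. The statistician thus has the oracle's experiment with these $2j$ coordinates deleted.

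The log likelihood ratio $\Lambda$ from the retained coordinates is bounded in probability, since $s^2n/m=O(1)$. The deleted coordinates contribute

$$\Lambda'=\tfrac12(1-e^{-s})(Q_1-Q_0),$$

where $Q_0$ and $Q_1$ are the oracle's sums of squares in the two halves. Given $\theta$, these are independent multiples of $\chi^2_j$ variables, and they are independent of $\Lambda$. Hence, with probability bounded away from zero, $|\Lambda|\le C$ and $|\Lambda'|\asymp s\sqrt j\lesssim1$. Therefore

$$\mathbb E(\pi_0-\pi_1)^2=\mathbb E\{F(\Lambda+\Lambda')-F(\Lambda)\}^2\gtrsim s^2j\asymp m^{-1/2}.$$

This is (7.2). The oracle's risk is free of $f$, and by symmetry it is the same at both values of $\theta$. Lemma 3 applies to the minimax problem over these $2^m$ variance functions, which proves Theorem 2.

**8. Mixtures of normal distributions.** Let $\mathrm{He}_r$ be the Hermite polynomials, with generating function $e^{zx-z^2/2}$. For a law $P$ whose density relative to $\mathcal N(0,1)$ is square integrable,

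$$\chi^2(P,\mathcal N(0,1))=\sum_{r\ge1}(\mathbb E_P\mathrm{He}_r)^2/r!.$$

The same formula holds in several dimensions with multi-indices.

LEMMA 4. *Let $n^c\le N\le n$ and $(b,y)=\sum_{j=1}^N(b_j,y_j)$, where the pairs are independent and $(-b_j,y_j)$ has the law of $(b_j,y_j)$. Assume that, for every $r$,*

$$\mathbb E(|b_j|+|y_j|^{1/2})^r\le C_r(\log n/\sqrt N)^r.$$

*Assume also that $E=\{|b|+|y|^{1/2}\le n^{-c}\}$ holds with high probability, and that $\kappa=\mathbb E(b^2+y)$ satisfies $|\kappa|\le1$. Then the mixture $P$ of the laws $\mathcal N(b1_E,1+y1_E)$ satisfies*

$$\chi^2(P,\mathcal N(0,1))\lesssim\kappa^2+(\log n)^8/N^2.$$

PROOF. The expectation of $\mathrm{He}_r$ under $\mathcal N(b,1+y)$ is the polynomial $h_r(b,y)$ with generating function $e^{zb+z^2y/2}$. On $E$ we have $|h_r|\le(Cn^{-c})^r\sqrt{r!}$. The terms with $r$ above a sufficiently large fixed order therefore contribute $O(n^{-2})$.

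For the other terms, removing the restriction to $E$ has a negligible effect, by Cauchy–Schwarz. As formal power series,

$$\log\mathbb Ee^{zb+z^2y/2}=\sum_j\log\mathbb Ee^{zb_j+z^2y_j/2}.$$

The odd coefficients vanish by symmetry, and the coefficient of $z^2$ is $\kappa/2$. For fixed $r\ge4$, the coefficient of $z^r$ is $O(N(\log n/\sqrt N)^r)=O((\log n)^4/N)$. Exponentiating gives $|\mathbb Eh_r|\lesssim|\kappa|+(\log n)^4/N$ for each fixed $r\ge1$. $\square$

LEMMA 5. *Let $X\sim\mathcal N(\mu,I_N+A)$, where $|\mu_i|\le h$, $|A_{ij}|\le a$ and $N(h^2+a)\le1/4$. Let $P$ be the law obtained by multiplying the coordinates by independent random signs. Then*

$$\chi^2(P,\mathcal N(0,I_N))\lesssim N(h^2+a)^2.$$

PROOF. Since $\|A\|_{\rm op}\le1/4$, the density ratio is square integrable. The Hermite moments of $X$ have generating function $\exp(\langle\mu,z\rangle+\langle z,Az\rangle/2)$. Its coefficients are dominated in absolute value by those of

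$$\exp\Big\{h\sum z_i+\frac a2\Big(\sum z_i\Big)^2\Big\}=\mathbb E\exp\Big(\zeta\sum z_i\Big),\qquad\zeta\sim\mathcal N(h,a).$$

The signs remove every multi-index with an odd entry. With an independent copy $\zeta'$, it follows that $\chi^2\le\mathbb E\cosh^N(\zeta\zeta')-1$. Finally, $\cosh^Nx-1\le Nx^2e^{N|x|}/2$, so

$$\chi^2\le\frac N2\big(\mathbb E\zeta^2e^{N\zeta^2/2}\big)^2\lesssim N(h^2+a)^2.\qquad\square$$

**9. Lengths and conditional distributions.** For $\nu\ge5$, let $\rho_t$ have density proportional to $r^{\nu-1}e^{-r^2/2+tr}$ on $(0,\infty)$. Thus $\rho_0\sim\chi_\nu$.

LEMMA 6. *Let $Z\sim\mathcal N(\mu,I_\nu)$, $\Theta=Z/|Z|$ and $t=\langle\mu,\Theta\rangle$. Given $\Theta$, the length $|Z|$ has the law of $\rho_t$. For each fixed $t$, the quantile coupling satisfies $|\rho_t-\rho_0|\le|t|$, and the Kullback–Leibler divergence satisfies $\mathbf D(\rho_t,\rho_0)\le t^2/2$. Moreover,*

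$$\mathbb E\langle\mu,\Theta\rangle^2\lesssim(|\mu|^4+|\mu|^2)/\nu.$$

*In particular, replacing $|Z|$ by an independent $\chi_\nu$ variable has Kullback–Leibler cost at most a constant times this bound.*

PROOF. The first assertion follows from polar coordinates.

For $s>0$, the variable $\rho_{t+s}$ dominates $\rho_t$ in likelihood ratio order. The variable $\rho_{t+s}-s$ has density proportional to $(x+s)^{\nu-1}e^{-x^2/2+tx}$ on $x>-s$. Since $(x+s)/x$ decreases for $x>0$, it is stochastically smaller than $\rho_t$. This proves the coupling bound.

It also gives $\operatorname{Var}\rho_t=\partial_t\mathbb E\rho_t\le1$. Hence $\mathbf D(\rho_t,\rho_0)=\int_0^ts\operatorname{Var}\rho_s\,ds\le t^2/2$.

The last display follows from Cauchy–Schwarz, using $\mathbb E\langle\mu,Z\rangle^4\lesssim|\mu|^8+|\mu|^4$ and $\mathbb E|Z|^{-4}\lesssim\nu^{-2}$. $\square$

The final lemma is a standard Hellinger-process bound (see [13], Chapter V). We include a proof.

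LEMMA 7. *Let $h_j=H^2(\mathcal L(\zeta_j\mid\zeta_1,\dots,\zeta_{j-1}),Q_j)$. For every $e>0$,*

$$\Big\|\mathcal L(\zeta)-\bigotimes_jQ_j\Big\|\le\frac1e\sum_j\mathbb Eh_j+\sqrt{2e}.$$

PROOF. Starting at the first $j$ for which $h_1+\dots+h_j>e$, replace all conditional laws by the corresponding $Q_j$. By Markov's inequality, this changes the joint law by at most the first term. In the modified law, the conditional squared Hellinger distances sum to at most $e$ along every path. Integrating backward, its affinity with $\bigotimes_jQ_j$ is at least $1-e$. Their total variation distance is thus at most $\sqrt{2e}$. $\square$
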